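\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\newenvironment{proof}{\vspace{1ex}\noindent{\it Proof.}\hspace{0.5em}}{\hfill$\Box$\vspace{1ex}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Ga}{\mathbf{G}_{\mathrm a}}
\newcommand{\RP}{\mathrm{RP}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\Co}{\mathcal{C}}
\newcommand{\Og}{\mathcal{O}}
\newcommand{\Un}{\mathbf{U}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\w}{\mathrm{w}}
\newcommand{\ul}{\underline}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rk}{rk}
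\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\dlog}{dlog}

\title{On the classification of wound unipotent groups\\ and their N\'eron models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $\kappa$ be a field of characteristic $p>0$ with $[\kappa:\kappa^p]<\infty$. We classify all commutative wound unipotent algebraic groups over $\kappa$ up to relative perfection. They form a category equivalent to that of \emph{stable Cartier relations}, which are modules of finite length over a Cohen ring of $\kappa$ with a partially defined Cartier operator. Such a classification was previously known for \'etale and for weakly permawound groups. We give two applications to N\'eron models. Firstly, we prove an analogue of Grothendieck's duality conjecture for wound unipotent groups which allows imperfect residue fields. Secondly, we extend the purity sequence for logarithmic Hodge-Witt sheaves on a Dedekind scheme to all wound unipotent groups. It follows that such a group satisfies Bosch-L\"utkebohmert-Raynaud's Conjecture I if and only if almost all reductions of its dual are weakly permawound.
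\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Background}
Let $\kappa$ be a field of characteristic $p>0$ such that $[\kappa:\kappa^p]=p^r$ is finite. A smooth commutative unipotent algebraic group over $\kappa$ is \emph{wound} if it receives no non-zero homomorphism from $\Ga$. If $\kappa$ is perfect, such a group is finite and \'etale. Otherwise there are wound groups of every dimension, and they cause the main difficulties in the theory of N\'eron models over global bases. Conjecture I of Bosch-L\"utkebohmert-Raynaud \cite[Chapter 10.3]{BLR} predicts that a smooth commutative algebraic group over the function field of an excellent Dedekind scheme $S$ has a N\'eron lft-model over $S$ provided that it does not contain $\Ga$. Overkamp and Suzuki \cite{OS} proved this when the residue fields of $S$ are perfect, and found a wound counterexample when they are not. Overkamp \cite{Ov} traced the failure to the purity theorem for logarithmic Hodge-Witt sheaves. He showed that, over a global base with imperfect residue fields, the groups $\nu_1(q)$ with $2\le q\le r$ are counterexamples, as are all non-zero wound groups which are \emph{weakly permawound} in the sense of Rosengarten \cite{Ros}.

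To go beyond such families, one needs to know what a general wound group looks like. Forms of $\Ga$ were described by Russell \cite{Rus}, and commutative unipotent groups can be encoded by modules over non-commutative rings \cite{DG,KMT,Sch}; these modules have infinite length once the group has positive dimension. The papers \cite{OS,Ov} suggest studying instead Kato's \emph{relative perfection} $G^{\RP}$ of a group $G$. It determines the points of $G$ over separable algebraic extensions as well as the existence of N\'eron models, and it has a dual $(G^{\RP})^\vee$ by the work of Kato and Suzuki \cite{Kato,Suz}. Up to relative perfection, unirational wound groups are classified in \cite{OS} when $r=1$, and weakly permawound wound groups are classified in \cite[Corollary 3.4]{Ov} for all $r$. In both cases they are the duals of finite \'etale groups.

The main result of this article classifies all wound groups up to relative perfection. Fix a $p$-basis $t_1,\dots,t_r$ of $\kappa$, lift it to a Cohen ring $\Co$ of $\kappa$, and let $\varphi$ be the lift of Frobenius to $\Co$ with $\varphi(t_i)=t_i^p$.

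\begin{definition}\label{reldef}
A \emph{Cartier relation} over $\kappa$ is a $\Co$-module $V$ of finite length together with a subgroup $\Lambda\subseteq V\times V$ which is preserved by the maps $(x,y)\mapsto(\varphi(c)x,cy)$ for $c\in\Co$. A morphism $(V_1,\Lambda_1)\to(V_2,\Lambda_2)$ is a linear map $f\colon V_1\to V_2$ with $(f\times f)(\Lambda_1)\subseteq\Lambda_2$. The relation is \emph{stable} if\\
(S1) $\pr_2(\Lambda)=V$,\\
(S2) $\pr_1(\Lambda)$ generates the $\Co$-module $V$,\\
(S3) there is no $v\ne0$ with $(0,v)\in\Lambda$, and\\
(S4) there is no $v\neq0$ with $\Co v\times0\subseteq\Lambda$.
\end{definition}

Condition (S3) says that $\Lambda$ is the graph of a $\varphi^{-1}$-linear operator defined on a subgroup of $V$. The example to keep in mind is the Cartier operator on closed $q$-forms. The condition $(v,v)\in\Lambda$ defines a relatively perfect group scheme $\GG(\Lambda)$, and $\Lambda$ has an orthogonal complement $\Lambda^\perp$, which is a Cartier relation on the dual of $V$ (see Section \ref{relsec}).

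\begin{theorem}\label{A}
The functor $(V,\Lambda)\mapsto\GG(\Lambda)$ is an equivalence from the category of stable Cartier relations over $\kappa$ to the category of relative perfections of wound unipotent groups over $\kappa$. It satisfies $\GG(\Lambda)^\vee=\GG(\Lambda^\perp)$.
\end{theorem}

For example, a wound group $G$ killed by $p$ has the same relative perfection as a group defined by $n=\dim_\kappa V$ equations of degree at most $p$ in a normal form which is unique up to \emph{linear} substitutions (Corollary \ref{normalform}). We call $n$ the \emph{rank} of $G$. \'Etale groups and weakly permawound groups are the two extreme cases of the theorem, in which $\pr_2$, respectively $\pr_1$, is bijective on $\Lambda$.

We turn to N\'eron models. By a \emph{dual} of a wound group $G$ we mean a wound group $G'$ with an isomorphism $G'^{\RP}\cong(G^{\RP})^\vee$.

\begin{theorem}\label{B}
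Let $\Og$ be an excellent discrete valuation ring of characteristic $p$ with residue field $k$ and fraction field $K$, where $[K:K^p]<\infty$. Let $G$ be a wound unipotent group over $K$ with dual $G'$. Write $\Phi(G)$ for the relative perfection of the maximal wound quotient of the special fibre of the N\'eron model of $G$.\\
(i) The residue map induces an isomorphism $\Phi(G')\cong\Phi(G)^\vee$ over $k$.\\
(ii) If $G$ is killed by $p$, then $\rk\Phi(G)\le\rk G$, and the special fibre of the N\'eron model has at most $p^{\rk G}$ geometric components.
\end{theorem}

If $k$ is perfect, $\Phi(G)$ is the component group, and (i) is the analogue of Grothendieck's duality conjecture for Abelian varieties. That case follows from Suzuki's local duality \cite{Suz}; see also \cite{OV}. If $k$ is imperfect, Grothendieck's conjecture is false \cite{BB}, and the component groups of $G$ and $G'$ need not be dual either. Part (i) shows that duality is restored by using the whole wound quotient. The bound in (ii) depends neither on the valuation nor on a finite separable extension of $K$.

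\begin{theorem}\label{C}
Let $S$ be an excellent Dedekind scheme over $\F_p$ whose function field $K$ satisfies $[K:K^p]<\infty$. Let $G$ be a wound unipotent group over $K$, and let $\mathscr G'$ be a smooth model of finite type of a dual of $G$ over a dense open subscheme of $S$. Then $G$ admits a N\'eron lft-model over $S$ if and only if the fibre $\mathscr G'_s$ is weakly permawound for all but finitely many closed points $s$.
\end{theorem}

This criterion accounts both for the positive results and for the counterexamples of \cite{OS,Ov}, and the case of an arbitrary smooth commutative group reduces to it (Corollary \ref{general}). It comes from a purity sequence valid for every wound group (Theorem \ref{purity}). The proofs rest on three ideas:
\begin{itemize}
\item After adding variables, any system of additive equations becomes a Cartier relation, and the superfluous variables can then be removed by linear algebra. This is modelled on Higman's linearisation trick and on the minimal lattices of link modules and of modules over Leavitt algebras \cite{Far,AB}.
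\item For a stable relation, every character of $\GG(\Lambda)$ is the restriction of a linear form on $V$. This forces all homomorphisms to be linear. The underlying calculation is a variant of Kato's duality for $\Ga$ \cite[Theorem 3.2]{Kato}.
\item Over a local field, two lattices in $V$ cut out a Cartier relation over the residue field. As in the theory of $(\varphi,\Gamma)$-modules \cite{Fon,Herr}, the contracting property of Frobenius shows that nothing essential is lost.
\end{itemize}
We do not classify groups up to isomorphism before relative perfection, and we do not consider non-commutative groups or fields with $[\kappa:\kappa^p]=\infty$.

\subsection{Notation}
All group schemes are commutative. Wound groups are smooth, unipotent and of finite type, but may be disconnected. Dedekind schemes are connected. As in \cite{BLR}, a N\'eron model is a N\'eron lft-model of finite type. The word \emph{relation} always means Cartier relation.

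\section{Relative perfection and Cohen rings}
\subsection{Relatively perfect unipotent groups}
An algebra $B$ over an $\F_p$-algebra $R$ is \emph{relatively perfect} if its relative Frobenius is an isomorphism. For an algebraic group $G$ over $\kappa$, the restriction of $G$ to relatively perfect $\kappa$-algebras is represented by a relatively perfect group scheme $G^{\RP}$. It is the inverse limit of the Weil restrictions $G^{(1/p^n)}$ along the powers of Frobenius \cite[\S1]{Kato}. Let $\Un_\kappa$ be the category of relative perfections of smooth unipotent algebraic groups. We shall use the following facts.
\begin{itemize}
\item $\Un_\kappa$ is an Abelian subcategory, closed under extensions, of the category of \'etale sheaves on relatively perfect $\kappa$-algebras (\cite[Propositions 8.7 and 8.12]{BS}, \cite[Proposition 3.1]{Suz}). Its objects are affine. The functor $H\mapsto H(\kappa^{\sep})$ is exact, and it is faithful because separable points are dense in smooth groups.
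\item Call $H\in\Un_\kappa$ \emph{split} if it is a successive extension of copies of $\Ga^{\RP}$, and \emph{wound} if $\Hom(\Ga^{\RP},H)=0$. The wound objects are the relative perfections of wound groups. Every $H$ has a unique split subobject with wound quotient \cite[Theorem B.3.4]{CGP}; we denote that quotient by $H_\w$. Thus $H$ is split if and only if $H_\w=0$, and a surjection with split kernel induces an isomorphism on $(-)_\w$.
\item Let $\nu_m(q)$ be the logarithmic Hodge-Witt sheaves and $\nu_\infty(r)=\varinjlim\nu_m(r)$. If $H$ is wound, so is the sheaf $H^\vee$ of homomorphisms $H\to\nu_\infty(r)$, and $H=H^{\vee\vee}$ \cite[Proposition 3.5]{Suz}.
\item A smooth unipotent group $G$ is weakly permawound if and only if $(G^{\RP})_\w^\vee$ is \'etale. For wound $G$ this is \cite[Corollary 3.4]{Ov}. The general case follows because weakly permawound groups include $\Ga$ and are closed under quotients and extensions \cite[Propositions 5.3, 5.4 and 5.6]{Ros}.
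\end{itemize}

\subsection{Canonical liftings}
Let $t=(t_1,\dots,t_r)$. By a \emph{$t$-algebra} we mean a flat relatively perfect $\F_p[t]$-algebra. Once a $p$-basis of $\kappa$ is chosen, every relatively perfect $\kappa$-algebra is a $t$-algebra. A $t$-algebra $B$ lifts uniquely and functorially to a $p$-adically complete $p$-torsion-free $\Z_p[t]$-algebra $h(B)$, and $h(B)/p^m$ is formally \'etale over $(\Z/p^m)[t]$ (\cite[Lemma 1]{Kato82}, \cite[Section 3]{BS}). Hence there is a unique lift $\varphi$ of Frobenius to $h(B)$ with $\varphi(t_j)=t_j^p$. We have $\Co=h(\kappa)$.

Put $I=\{0,\dots,p-1\}^r$ and $e=(p-1,\dots,p-1)$. Reduction modulo $p$ shows that each $x\in h(B)$ has a unique expansion $x=\sum_{i\in I}t^i\varphi(\lambda_i(x))$. The operator $\psi:=\lambda_e$ satisfies
\begin{equation}\label{psi}
\psi(\varphi(a)x)=a\psi(x),\qquad \lambda_i(x)=\psi(t^{e-i}x).
\end{equation}
These operators also act on $B$ and on $\ul E(B):=h(B)[1/p]/h(B)$. We put $E:=\ul E(\kappa)$.

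For a $\Co$-module $V$ of finite length, let $\ul V(B):=V\otimes_\Co h(B)$. The functor $V\mapsto\ul V$ is exact and sends $\kappa$ to $\Ga^{\RP}$, so $\ul V$ is a split object of $\Un_\kappa$. Let $\varphi_*V$ denote $V$ with $\Co$ acting through $\varphi$. The expansion above shows that
\begin{equation}\label{push}
\ul{\varphi_*V}\longrightarrow\ul V,\qquad v\otimes a\mapsto v\otimes\varphi(a),
\end{equation}
is an isomorphism of sheaves. Finally, put $V^*:=\Hom_\Co(V,E)$.

\begin{lemma}\label{nu}
There is an isomorphism $\nu_\infty(r)\cong\ker(1-\psi\colon\ul E\to\ul E)$.
\end{lemma}
\begin{proof}
Call the kernel $N$, and identify $f\in h(B)$ with the form $f\,dt_1\wedge\dots\wedge dt_r$. Differentiating the expansion of $f$ gives $\psi(\partial f/\partial t_j)=p\,\partial\lambda_i(f)/\partial t_j$, where $i$ is obtained from $e$ by replacing its $j$-th entry by $0$. So $\psi$ sends exact forms to $p$ times exact forms. Let $H_m$ be the $r$-th cohomology sheaf of the de Rham complex of $h(B)/p^m$. It follows that $\eta\mapsto p^{-m}\lim_n\psi^n\eta$ identifies the $\psi$-invariants of $H_m$ with $N[p^m]$.

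Both $\nu_m(r)$ and $N[p^m]$ lie in $\Un_\kappa$. To define a map between them, it therefore suffices to consider algebras $B$ which are filtered colimits of smooth $\F_p$-algebras. For these, the higher Cartier isomorphism \cite[III, (1.4)]{IR} gives a natural map $W_m\Omega^r\to H_m$. It sends the logarithmic form attached to units $x_1,\dots,x_r$ to the class of $\eta=\dlog\tilde x_1\wedge\dots\wedge\dlog\tilde x_r$, where the $\tilde x_j$ are lifts. Writing $\varphi(\tilde x_j)=\tilde x_j^p(1+py_j)$ and using $\log(1+py_j)\in p\,h(B)$, we see that $p^{-r}\varphi^*\eta-\eta$ is exact. As $\psi\circ p^{-r}\varphi^*$ is the identity, the class of $\eta$ is $\psi$-invariant.

We obtain compatible maps $\nu_m(r)\to N[p^m]$. For $m=1$, the operator $\psi$ is the Cartier operator, and the map is an isomorphism by \cite[(3.1.4)]{Kato}. Since $\nu_\infty(r)$ is $p$-divisible with $p$-torsion $\nu_1(r)$, the map $\nu_\infty(r)\to N$ is an isomorphism.
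\end{proof}

From now on, we regard $\nu_\infty(r)$ as a subsheaf of $\ul E$.

\subsection{Additive operators}
\begin{lemma}\label{extend}
(i) If $H\subseteq H'$ are objects of $\Un_\kappa$ and $H'/H$ is split, then every homomorphism $H\to\ul E$ extends to $H'$.\\
(ii) Every object of $\Un_\kappa$ embeds into some $\ul V$.
\end{lemma}
\begin{proof}
(i) It suffices to show that every extension $0\to\ul E\to X\to\Ga^{\RP}\to0$ splits. Since $\ul E$ is $p$-divisible, $X[p]$ is an extension of $\Ga^{\RP}$ by $\ul E[p]\cong\Ga^{\RP}$. It is an affine group scheme killed by $p$ whose relative Frobenius is an isomorphism, so it is killed by Verschiebung. The functor $\Hom(-,\Ga)$ is exact on such group schemes \cite[IV, \S3, 6.7]{DG}. Thus the projection $\ul E[p]\to\Ga$ extends to $X[p]$, which gives a retraction $X[p]\to\ul E[p]$. Its kernel splits the extension.

(ii) A unipotent algebraic group embeds into a product $W_m^a$ of Witt groups over an algebraic closure of $\kappa$ \cite[V, \S1, 2.5]{DG}, hence over a finite extension $\kappa'$. So it embeds into the split group $\Res_{\kappa'/\kappa}W_m^a$. We may therefore assume that $H$ has a filtration $(H_i)$ with $H_i/H_{i-1}\cong\ul E[p]$. By (i), the maps $H_i\to\ul E[p]$ extend to maps $H\to\ul E$. These are jointly injective, and they take values in $\ul E[p^m]$ if $p^mH=0$.
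\end{proof}

Put $D(V):=\Hom(\ul V,\ul E)$; it contains $V^*$. We say that $P\in D(V)$ is \emph{homogeneous of degree} $n\in\Z$ if, for all large $j$, we have
$$P(\varphi^j(a)v)=\varphi^{j+n}(a)P(v)\qquad\text{for all $B$, $a\in h(B)$ and $v\in\ul V(B)$.}$$
Elements of $V^*$ have degree $0$. Composing with $\varphi$ raises the degree by one, and composing with $\psi$ lowers it by one.

\begin{lemma}\label{operators}
(i) The group $D(V)$ is generated by the maps $c\,\varphi^i\psi^j\xi$ with $c\in\Co$, $i,j\ge0$ and $\xi\in V^*$.\\
(ii) Every $P\in D(V)$ is uniquely a finite sum of homogeneous elements $P_n$ of degree $n$.\\
(iii) The map $P\mapsto(1-\psi)P$ is injective, and $D(V)=V^*\oplus(1-\psi)D(V)$.
\end{lemma}
\begin{proof}
(i) For $V=\kappa$ we have $D(V)=\varinjlim\Hom(\Ga^{(1/p^j)},\Ga)$. This consists of the additive polynomials in the functions $\lambda_{i_1}\cdots\lambda_{i_j}$, so the claim follows from (\ref{psi}). In general, choose a simple submodule $U\subseteq V$. Since $V^*\to U^*$ is surjective, we can subtract from $P$ a sum of the stated form so that it vanishes on $\ul U$. We conclude by induction on the length.

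(ii) Existence follows from (i). Suppose that $\sum P_n=0$ and let $v\in\ul V(B)$. The algebra $B[u^{1/p^\infty}]$ is relatively perfect. Its lift is the completion of $h(B)[u^{1/p^\infty}]$, with $\varphi(u)=u^p$. Evaluating at $\varphi^j(u)v$ gives $\sum u^{p^{j+n}}P_n(v)=0$, so all $P_n(v)$ vanish.

(iii) The components of highest degree of $P$ and $(1-\psi)P$ agree, which proves injectivity. By (\ref{psi}),
$$\psi^i\circ c\,\varphi^i\psi^j\xi=\psi^j\xi'\qquad\text{with }\xi'=\varphi^j(\psi^i(c))\,\xi\in V^*.$$
Thus $c\,\varphi^i\psi^j\xi\equiv\xi'$ modulo $(1-\psi)D(V)$. Finally, suppose that $\xi=(1-\psi)P$ lies in $V^*$. Comparing components from the top, we find $P_n=0$ for $n>0$ and $P_{-j}=\psi^j\xi$ for $j\ge0$. Hence $\psi^j\xi=0$ for large $j$. By (\ref{psi}), no non-zero $\Co$-submodule of $E$ is killed by $\psi^j$, so $\xi=0$.
\end{proof}

\section{Cartier relations}\label{relsec}
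\subsection{The group of a relation}
A relation on $V$ is the same as a $\Co$-submodule $\Lambda\subseteq\varphi_*V\oplus V$. By (\ref{push}), $\ul\Lambda$ is a subsheaf of $\ul V\times\ul V$. Let $\alpha,\beta\colon\ul\Lambda\to\ul V$ be the first and second projection. Then $\beta$ is $h(B)$-linear, whereas $\alpha(az)=\varphi(a)\alpha(z)$. Put $\delta:=\beta-\alpha$ and
$$\GG(\Lambda):=\{v\in\ul V:(v,v)\in\ul\Lambda\}\cong\ker\delta.$$
This is an object of $\Un_\kappa$.

By (\ref{psi}), the pairing
\begin{equation}\label{relpair}
(\varphi_*V\oplus V)\times(\varphi_*V^*\oplus V^*)\to E,\qquad((x,y),(x',y'))\mapsto\psi\pair x{x'}-\pair y{y'},
\end{equation}
is $\Co$-bilinear and non-degenerate, hence perfect. Let $\Lambda^\perp$ be the annihilator of $\Lambda$. It is a relation on $V^*$, and $\Lambda^{\perp\perp}=\Lambda$. Conditions (S1) and (S2) for $\Lambda$ are equivalent to (S3) and (S4) for $\Lambda^\perp$, respectively. So stability is preserved by $(-)^\perp$. It is also preserved by relatively perfect extensions of $\kappa$, since this is clear for (S1) and (S2). The identity $\psi\pair x{x'}=\pair y{y'}$ continues to hold on $\ul\Lambda\times\ul{\Lambda^\perp}$. By Lemma \ref{nu}, evaluation therefore restricts to a pairing
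\begin{equation}\label{grouppair}
\GG(\Lambda)\times\GG(\Lambda^\perp)\longrightarrow\nu_\infty(r).
\end{equation}

\begin{proposition}\label{linearise}
Every object of $\Un_\kappa$ is isomorphic to $\GG(\Lambda)$ for some relation $(V,\Lambda)$.
\end{proposition}
\begin{proof}
Embed the given object $H$ into some $\ul{V_0}$, and apply Lemma \ref{extend}(ii) to the quotient. We find that $H$ is the common kernel of finitely many elements of $D(V_0)$. Write them as in Lemma \ref{operators}(i), and choose $m$ with $p^mV_0=0$. For each term $c\,\varphi^i\psi^j\xi$, introduce new variables in $\ul E[p^m]$ standing for the successive values $\xi(v),\psi\xi(v),\dots,\varphi^i\psi^j\xi(v)$. This identifies $H$ with the subsheaf of $\ul V$, for some $V=V_0\oplus E[p^m]^a$, defined by finitely many equations of the forms
$$\psi\xi(v)=\xi'(v)\qquad\text{and}\qquad\xi(v)=\varphi\xi'(v),$$
where $\xi,\xi'\in V^*$ may be zero. By (\ref{psi}), an equation of the second form is equivalent to the equations $\psi(t^i\xi(v))=\psi(t^i)\xi'(v)$ for $i\in I$. So we may assume that all equations have the first form. Let $\Lambda$ be the common kernel of the corresponding linear maps $\varphi_*V\oplus V\to E$, $(x,y)\mapsto\psi\xi(x)-\xi'(y)$. Then $H\cong\GG(\Lambda)$.
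\end{proof}

\begin{lemma}\label{reduce}
For every relation $(V,\Lambda)$, there are a stable relation $(V_0,\Lambda_0)$ and surjections with split kernels
$$\GG(\Lambda)\to\GG(\Lambda_0),\qquad\GG(\Lambda^\perp)\to\GG(\Lambda_0^\perp)$$
which are compatible with the pairings (\ref{grouppair}).
\end{lemma}
\begin{proof}
For a submodule $U\subseteq V$, let $\Lambda|U:=\Lambda\cap(U\times U)$ and let $\Lambda/U$ be the image of $\Lambda$ in $(V/U)^2$. We make two observations.

(a) If $\Lambda\subseteq U\times V$ or $\Lambda\subseteq V\times U$, then $\GG(\Lambda|U)=\GG(\Lambda)$. This is clear.

(b) If $U\times0\subseteq\Lambda$ or $0\times U\subseteq\Lambda$, then $\GG(\Lambda)\to\GG(\Lambda/U)$ is surjective with split kernel. Indeed, a section of $\GG(\Lambda/U)$ lifts to a section $(x,y)$ of $\ul\Lambda$ with $x-y\in\ul U$. In the first case $(y,y)\in\ul\Lambda$, and in the second $(x,x)\in\ul\Lambda$. The kernel is isomorphic to $\ul M$, where $M=\Lambda\cap(0\times U)$ in the first case and $M=\Lambda\cap(U\times0)$ in the second.

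We have $(\Lambda|U)^\perp=\Lambda^\perp/U^\perp$, and the hypothesis of (a) for $(\Lambda,U)$ is that of (b) for $(\Lambda^\perp,U^\perp)$. If $\Lambda$ is not stable, then (a) applies with some $U\ne V$ or (b) applies with some $U\neq0$. The lemma follows by induction on the length of $V$.
\end{proof}

\subsection{The classification}
\begin{lemma}\label{stable}
Let $(V,\Lambda)$ be a relation.\\
(i) If (S3) holds, then $\GG(\Lambda)$ is wound.\\
(ii) If (S1) holds, then $\delta\colon\ul\Lambda\to\ul V$ is surjective.\\
(iii) If (S1) and (S2) hold, then no non-zero element of $\Lambda^*$ vanishes on $\ker\delta$. In particular, the restriction map $V^*\to\Hom(\GG(\Lambda),\ul E)$ is injective.
\end{lemma}
\begin{proof}
(i) Suppose that $f\colon\ul\kappa\to\GG(\Lambda)$ is non-zero. Since $V^*$ is finitely generated, there is a largest degree $n$ occurring in the maps $\xi f\in D(\kappa)$ for $\xi\in V^*$. The relation $\Lambda^\perp$ satisfies (S1), so for every $\xi'\in V^*$ there is $\xi\in V^*$ with $\xi'f=\psi\xi f$. The right-hand side involves only degrees less than $n$, a contradiction.

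(ii) Otherwise, Lemma \ref{extend}(ii) applied to the cokernel gives $0\ne P\in D(V)$ with $P\delta=0$. Let $P_n$ be the lowest non-zero component of $P$. As composing with $\alpha$ raises degrees by one, the component of degree $n$ of $P\delta$ is $P_n\beta$. This is non-zero because $\beta$ is surjective.

(iii) Suppose that $0\neq\xi\in\Lambda^*$ vanishes on $\ker\delta$. By (ii), $\xi=P\delta$ for some $P\in D(V)$. The argument just given shows that the lowest component of $P$ has degree $0$. Writing $P=P_0+\dots+P_n$ with $P_n\ne0$, we get
$$P_0\beta=\xi,\qquad P_i\beta=P_{i-1}\alpha\quad(1\le i\le n),\qquad P_n\alpha=0.$$
Since $\beta$ is linear and surjective, induction shows that $P_i(av)=\varphi^i(a)P_i(v)$ for \emph{all} $a\in h(B)$. Thus the kernel of $P_n$ on $\ul V(B)$ is an $h(B)$-submodule. It contains $\pr_1(\Lambda)$, so $P_n=0$ by (S2), a contradiction. The last assertion follows by composing with $\beta$.
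\end{proof}

\begin{proposition}\label{dual}
If $(V,\Lambda)$ is stable, then (\ref{grouppair}) induces an isomorphism $\GG(\Lambda^\perp)\cong\GG(\Lambda)^\vee$.
\end{proposition}
\begin{proof}
Both sides lie in $\Un_\kappa$, so we may assume that $\kappa$ is separably closed and compare $\kappa$-points. Injectivity is Lemma \ref{stable}(iii).

Let $\chi\colon\ker\delta\to\ul E$ be a homomorphism with $\psi\chi=\chi$. The quotient $\ul\Lambda/\ker\delta\cong\ul V$ is split, so $\chi$ extends to some $P\in D(\Lambda)$ by Lemma \ref{extend}(i). Then $(1-\psi)P=Q\delta$ for some $Q\in D(V)$. By Lemma \ref{operators}(iii), we can write $Q=-\xi+(1-\psi)Q'$ with $\xi\in V^*$. Replacing $P$ by $P-Q'\delta$, which still extends $\chi$, we obtain $(1-\psi)P=\xi\alpha-\xi\beta$. Equivalently,
$$(1-\psi)(P-\xi\alpha)=\psi\xi\alpha-\xi\beta.$$
The right-hand side lies in $\Lambda^*$. Lemma \ref{operators}(iii), applied to $\Lambda$, now shows that it vanishes and that $P=\xi\alpha$. The first statement says that $(\xi,\xi)\in\Lambda^\perp$, and the second that $\chi$ is the restriction of $\xi$.
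\end{proof}

We can now give the \emph{proof of Theorem \ref{A}}. The functor takes values in wound objects by Lemma \ref{stable}(i), and it is compatible with duality by Proposition \ref{dual}. It is essentially surjective by Proposition \ref{linearise} and Lemma \ref{reduce}, since a wound object has no non-zero split subobject. It is faithful by Lemma \ref{stable}(iii).

Let $(V_1,\Lambda_1)$ and $(V_2,\Lambda_2)$ be stable, and let $f\colon\GG(\Lambda_1)\to\GG(\Lambda_2)$ be a homomorphism. We must show that $f$ comes from a morphism of relations. By faithfulness and Galois descent, we may assume that $\kappa$ is separably closed. Then the $\kappa$-points of $\GG(\Lambda_2^\perp)$ generate the $\Co$-module $V_2^*$, by Lemma \ref{stable}(iii) for $\Lambda_2^\perp$. If $\xi$ is such a point, $\xi f$ takes values in $\nu_\infty(r)$, so it lies in the submodule $V_1^*$ of $\Hom(\GG(\Lambda_1),\ul E)$ by Proposition \ref{dual}. Hence composition with $f$ defines a linear map $V_2^*\to V_1^*$. Its transpose $\tilde f\colon V_1\to V_2$ restricts to $f$. The linear map
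$$\Lambda_1\longrightarrow(\varphi_*V_2\oplus V_2)/\Lambda_2$$
induced by $\tilde f\times\tilde f$ vanishes on $\ker\delta\subseteq\ul{\Lambda_1}$, so it is zero by Lemma \ref{stable}(iii). Thus $\tilde f$ is a morphism of relations.\hfill$\Box$

\vspace{1ex}
Lemma \ref{reduce}, Lemma \ref{stable}(i) and Proposition \ref{dual} also give the following statement, which is the form of duality needed for N\'eron models.

\begin{corollary}\label{anyrel}
For an arbitrary relation $(V,\Lambda)$, the pairing (\ref{grouppair}) induces an isomorphism $\GG(\Lambda^\perp)_\w\cong\GG(\Lambda)_\w^\vee$.
\end{corollary}

The previously known cases appear as follows. Here $(V,\Lambda)$ is stable.
\begin{itemize}
\item If $\pr_2\colon\Lambda\to V$ is bijective, then $\Lambda=\{(\varphi_V(y),y)\}$ for a $\varphi$-linear map $\varphi_V$ whose image generates $V$. These are the \'etale $\varphi$-modules of finite length, and $\GG(\Lambda)$ is the associated finite \'etale $p$-group, of order $p^{\mathrm{length}\,V}$. Every finite \'etale $p$-group arises in this way \cite[A1.2]{Fon}.
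\item The map $\pr_1\colon\Lambda\to V$ is bijective if and only if $\pr_2\colon\Lambda^\perp\to V^*$ is. So the weakly permawound groups are those whose Cartier operator is defined on all of $V$.
\item For $0\le q\le r$, the group $\nu_1(q)$ corresponds to $V=\Omega^q_\kappa$ with the graph of the Cartier operator on closed forms.
\end{itemize}

By faithfulness, $\GG(\Lambda)$ is killed by $p$ if and only if $V$ is. In that case the notion of a relation does not involve the $p$-basis, and we put $\rk\GG(\Lambda):=\dim_\kappa V$.

\begin{corollary}\label{normalform}
Let $G$ be a wound group killed by $p$, of rank $n$. There is a stable relation $\Lambda$ on $\kappa^n$, unique up to the action of $\mathrm{GL}_n(\kappa)$, with the following property. If $(x_j,y_j)_{1\le j\le n+d}$ is a basis of $\Lambda$, then $G$ has the same relative perfection as the smooth $d$-dimensional group
$$\Big\{z\in\Ga^{n+d}:\ \sum_jz_jy_j=\sum_jz_j^px_j\Big\}.$$
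The invariants $(n,d)$ of a dual of $G$ are $(n,(p^r-1)n-d)$.
\end{corollary}
\begin{proof}
In these coordinates $\delta(z)=\sum z_jy_j-\sum z_j^px_j$. The displayed group is smooth of dimension $d$ by (S1), and $\dim\Lambda+\dim\Lambda^\perp=(p^r+1)n$. The rest is Theorem \ref{A}.
\end{proof}

\begin{lemma}\label{rank}
Suppose that $\kappa$ is separably closed, and let $H\in\Un_\kappa$ be wound and killed by $p$. Then $\rk H$ is the largest rank of a matrix $(\chi_j(g_i))$ with $g_i\in H(\kappa)$ and $\chi_j\in H^\vee(\kappa)$, the entries being viewed in the line $\Omega^r_\kappa$. In particular, the rank does not increase on passing to a wound quotient.
\end{lemma}
\begin{proof}
The groups $H(\kappa)$ and $H^\vee(\kappa)$ span $V$ and $V^*$ by Lemma \ref{stable}(iii). For the last claim, lift the $g_i$ and pull back the $\chi_j$.
\end{proof}

\section{Duality for N\'eron models}\label{localsec}
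In this section $\Og=k[[\pi]]$ and $K=k((\pi))$, where $[k:k^p]=p^{r-1}$. We fix a $p$-basis $t_1,\dots,t_r$ of $\Og$ such that $t_1,\dots,t_{r-1}$ is a $p$-basis of $k$. One may take $t_r=\pi$, but Section \ref{globalsec} requires the general case. Subscripts $k$ and $K$ indicate the field over which $\Co$ and $E$ are formed. The letter $A$ denotes a relatively perfect $k$-algebra.

\subsection{Residues and lattices}
The ring $A[[\pi]]$ is flat and relatively perfect over $\Og$. Choosing a lift of $t_r$ to $\Co_k[[\pi]]$ identifies $h(A[[\pi]])$ with $h(A)[[\pi]]$, and $h(A((\pi)))$ with the $p$-adic completion of $h(A)((\pi))$. By uniqueness of lifts, $\varphi$ restricts to $\varphi$ on $h(A)$. The derivative $\partial t_r/\partial\pi$ is a unit in $\Co_k[[\pi]]$. Let
$$\rho(f):=\text{the coefficient of $\pi^{-1}$ in }f\cdot\partial t_r/\partial\pi$$
be the residue of $f\,dt_1\wedge\dots\wedge dt_r$. This defines $h(A)$-linear maps $h(A((\pi)))\to h(A)$ and $\ul E(A((\pi)))\to\ul E(A)$.

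\begin{lemma}\label{residue}
We have $\rho\psi=\psi\rho$.
\end{lemma}
\begin{proof}
Write $T=t_r$. By the expansion defining $\psi$, it is enough to show that $\rho(T^i\varphi f)$ vanishes for $0\le i<p-1$ and equals $\varphi\rho(f)$ for $i=p-1$. The derivation $\partial=(\partial T/\partial\pi)^{-1}\partial/\partial\pi$ satisfies $\rho\partial=0$. It also satisfies $\partial\varphi=pT^{p-1}\varphi\partial$, as can be checked on $t_1,\dots,t_r$. Applying $\rho\partial$ to $T^{i+1}\varphi f$ gives
$$(i+1)\,\rho(T^i\varphi f)=-p\,\rho(T^i\varphi(T\partial f)).$$
For $i<p-1$, iteration shows that $\rho(T^i\varphi f)$ is divisible by every power of $p$, hence zero.

The map $f\mapsto\rho(T^{p-1}\varphi f)-\varphi\rho(f)$ is $\varphi$-linear over $h(A)$ and vanishes on $h(A)[[\pi]]$. Since $h(A)$ is torsion-free, it vanishes on all $\partial g$, and hence on $\pi^n\partial\pi$ for $n\ne-1$. For $f=\partial\pi/\pi$ we have $\rho(f)=1$. Moreover $p\,\rho(T^{p-1}\varphi f)=\rho(\partial\varphi(\pi)/\varphi(\pi))=p$, because $\varphi(\pi)=\pi^p(1+pg)$ for some $g$ and $\log(1+pg)$ converges. These elements generate $h(A((\pi)))$ modulo every power of $p$, so the map is zero.
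\end{proof}

Thus $\rho$ maps $\nu_\infty(r)(A((\pi)))$ to $\nu_\infty(r-1)(A)$. By the formula in the proof of Lemma \ref{nu}, it kills the symbols of $r$ units, and it sends the symbol of $u_1,\dots,u_{r-1},\pi$ to that of the reductions of the units $u_j$. If $A$ is a field, such symbols generate \cite[Corollary 2.8]{BK}, so $\rho$ is the usual residue map.

Now let $(V,\Lambda)$ be a stable relation over $K$ with $p^mV=0$. A \emph{lattice} in $V$ is a finitely generated $h(\Og)$-submodule $L$ with $L[1/\pi]=V$. We put
\begin{align*}
L^*&:=\{v'\in V^*:\pair L{v'}\subseteq\ul E(\Og)\}=\{v'\in V^*:\rho\pair L{v'}=0\},\\
\Lambda_L&:=\Lambda\cap(L\times L).
\end{align*}
For lattices $L\subseteq L'$, the $\Co_k$-module $L'/L$ has finite length, and
$$\Lambda(L'/L):=\Lambda_{L'}/\Lambda_L$$
is a relation on it \emph{over $k$}. It need not be stable.

\begin{lemma}\label{latticedual}
The module $L^*$ is a lattice and $L^{**}=L$. The pairing $\rho\pair--$ identifies $L^*/L'^*$ with the dual of $L'/L$, and then $\Lambda(L'/L)^\perp=\Lambda^\perp(L^*/L'^*)$.
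\end{lemma}
\begin{proof}
The module $V$ is a direct sum of modules $(\Co_k/p^j)((\pi))$. It follows that $V$ and $V^*$ are locally linearly compact $\Co_k$-modules, and that $\rho\pair--$ makes each the continuous $E_k$-dual of the other. Lattices are open and linearly compact, and closed submodules equal their double annihilators. This gives all but the last claim.

The same applies to $\varphi_*V\oplus V$ and the composite of (\ref{relpair}) with $\rho$. By Lemma \ref{residue}, this composite is $\psi\rho\pair x{x'}-\rho\pair y{y'}$, so it induces the pairing (\ref{relpair}) for $L'/L$. The annihilator of $\Lambda$ is $\Lambda^\perp$, and that of $L^2=L\times L$ is $(L^*)^2$. The submodule $\Lambda^\perp+(L'^*)^2$ is open, hence closed, so it is the annihilator of $\Lambda_{L'}$. The annihilator of $\Lambda_{L'}+L^2$ is therefore
$$\big(\Lambda^\perp+(L'^*)^2\big)\cap(L^*)^2=(\Lambda^\perp)_{L^*}+(L'^*)^2,$$
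as claimed.
\end{proof}

Write $L(A):=L\otimes_{h(\Og)}h(A)[[\pi]]$, and similarly $\Lambda_L(A)$. This operation is exact on modules killed by $p^m$, by flatness. The module $L(A)$ is a successive extension of finite free $A[[\pi]]$-modules, so it is $\pi$-adically complete. We have $\ul V(A((\pi)))=\bigcup_LL(A)$ and $L'(A)/L(A)=\ul{L'/L}(A)$. Put
$$\GG_L(A):=\GG(\Lambda)(A((\pi)))\cap L(A).$$
The snake lemma gives an exact sequence
\begin{equation}\label{snake}
0\to\GG_L(A)\to\GG_{L'}(A)\to\GG(\Lambda(L'/L))(A)\to L(A)/\delta\Lambda_L(A).
\end{equation}

The element $\varpi:=\pi^{p^{m-1}}$ satisfies $\varphi(\varpi)\equiv\varpi^p$ modulo $p^m$. We call $L$ \emph{small} if for each $y\in L$ there is $x\in\varpi L$ with $(x,y)\in\Lambda$. We call $L$ \emph{large} if $L^*$ is small for $\Lambda^\perp$. Since $(x,y)\in\Lambda$ implies $(\varpi^{pn}x,\varpi^ny)\in\Lambda$, the lattices $\varpi^nL$ with $n\ge0$ are small if $L$ is. By (S1), for any lattice $L$ and all large $n$, the lattice $\varpi^nL$ is small and $\varpi^{-n}L$ is large.

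\begin{lemma}\label{contract}
(i) If $L$ is small, then $\delta\Lambda_L(A)=L(A)$.\\
(ii) If $L'$ is large, then $\GG_{L'}(A)=\GG(\Lambda)(A((\pi)))$.
\end{lemma}
\begin{proof}
(i) Given $v_0\in L(A)$, choose successively $v_n\in\varpi^nL(A)$ with $(v_{n+1},v_n)\in\Lambda_L(A)$. The series $\sum_{n\ge0}(v_{n+1},v_n)$ converges in $\Lambda_L(A)$, and $\delta$ maps its sum to $v_0$.

(ii) Let $v\in\GG(\Lambda)(A((\pi)))$ lie in $\varpi^{-n-1}L'(A)$ for some $n\ge0$. For $y'\in\varpi^nL'^*$, choose $x'\in\varpi^{n+1}L'^*$ with $(x',y')\in\Lambda^\perp$. Then $\pair v{y'}=\psi\pair v{x'}$ lies in $\ul E(A[[\pi]])$. Hence $v\in\varpi^{-n}L'(A)$, and we conclude by descending induction.
\end{proof}

\subsection{Special fibres}
Put $\Og':=k^{\sep}[[\pi]]$ and $K':=k^{\sep}((\pi))$. Let $G$ be a wound group over $K$ with $G^{\RP}=\GG(\Lambda)$.

\begin{proposition}\label{compare}
Let $\mathscr G$ be a smooth affine model of $G$ over $\Og$. There is a lattice $L_0$ with the following property. Let $L\subseteq L'$ be lattices such that $L$ is small and contained in $L_0$. Suppose that $\mathscr G(A[[\pi]])\subseteq\GG_{L'}(A)$ for all $A$, with equality for $A=k^{\sep}$. Then there is an isomorphism
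$$\GG(\Lambda(L'/L))_\w\cong(\mathscr G_k^{\RP})_\w$$
compatible with the maps from $\mathscr G(\Og')$ to the $k^{\sep}$-points of both sides.
\end{proposition}
\begin{proof}
Let $\Gr_j$ be the relative perfection of the Weil restriction of $\mathscr G\otimes\Og/\pi^j$ to $k$. The smooth group $\mathscr G_k$ is killed by $p^m$, hence unipotent. By smoothness, $\Gr_j\to\Gr_1=\mathscr G_k^{\RP}$ is surjective with split kernel. So $\Gr_j\in\Un_k$, and the affine group scheme $\Gr:=\varprojlim\Gr_j$ represents $A\mapsto\mathscr G(A[[\pi]])$.

Choose a large lattice $M$. Lemma \ref{contract}(ii) gives a homomorphism
$$\Gr\longrightarrow\varprojlim_n\GG(\Lambda(M/\varpi^nM))$$
of relatively perfect affine group schemes. It is injective on $A$-points for all $A$, so its kernel is trivial and it is a closed immersion. The coordinate ring of $\mathscr G_k$ is finitely generated, so its pullback to $\Gr$ lies in the image of the coordinate ring of the $n$-th term for some $n$. Put $L_0:=\varpi^nM$. Then every point of $\mathscr G(A[[\pi]])$ lying in $L_0(A)$ reduces to zero in $\mathscr G_k(A)$.

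Now let $L\subseteq L'$ be as in the statement, and put $H:=\GG(\Lambda(L'/L))$. Since $H$ is the relative perfection of a group of finite type, the homomorphism $\Gr\to H$ factors through some $\Gr_j$. The group $\mathscr G(\Og')$ surjects onto $\Gr_j(k^{\sep})$. By (\ref{snake}) and Lemma \ref{contract}(i), it also surjects onto $H(k^{\sep})$, with kernel $\GG_L(k^{\sep})\subseteq L_0(k^{\sep})$. Hence $\Gr_j\to H$ is surjective, and its kernel maps to zero in $\Gr_1$. We obtain surjections
$$\Gr_j\longrightarrow H\longrightarrow\mathscr G_k^{\RP}.$$
Their composite induces an isomorphism on $(-)_\w$, so each of them does.
\end{proof}

We now give the \emph{proof of Theorem \ref{B}}. The N\'eron models $\mathscr N$ and $\mathscr N'$ of $G$ and $G'$ exist by \cite[Chapter 10.2, Theorem 1]{BLR}, and they are affine by \cite[Proposition 2.3.1]{An}. They commute with completion and strict Henselisation \cite[Chapter 7.2, Theorem 1]{BLR}, and the completion of $K$ is relatively perfect over $K$. So we may assume that $\Og=k[[\pi]]$, and we have $\mathscr N(\Og')=G(K')$ and $\mathscr N'(\Og')=G'(K')$. Take $t_r=\pi$, and write $G^{\RP}=\GG(\Lambda)$ and $G'^{\RP}=\GG(\Lambda^\perp)$ using Theorem \ref{A}.

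(i) Choose a lattice $M$ and put $L=\varpi^nM$ and $L'=\varpi^{-n}M$. For large $n$, Lemma \ref{contract}(ii) shows that Proposition \ref{compare} applies to $\mathscr N$ with $L\subseteq L'$, and to $\mathscr N'$ with $L'^*\subseteq L^*$. Thus
$$\Phi(G)\cong\GG(\Lambda(L'/L))_\w,\qquad\Phi(G')\cong\GG(\Lambda^\perp(L^*/L'^*))_\w.$$
These groups are dual by Lemma \ref{latticedual} and Corollary \ref{anyrel}. By construction, the images of $g\in G(K')$ and $\chi\in G'(K')$ pair to $\rho(\chi(g))$. Since all $k^{\sep}$-points of $\Phi(G)$ and $\Phi(G')$ are such images, this formula characterises the pairing.

(ii) Ranks are unchanged by relatively perfect field extensions, so we may assume that $k=k^{\sep}$. If $f\in K$ has a pole of order $n\geq1$, then $\psi f$ has a pole of order at most $\lceil n/p\rceil$. So elements of $\nu_1(r)(K)$ have at most a simple pole. Given $g_i\in G(K)$ and $\chi_j\in G'(K)$, the matrix $(\pi\chi_j(g_i))$ therefore has entries in $\Og$. Its rank is at most $\rk G$ by Lemma \ref{rank}, and its reduction modulo $\pi$ is $(\rho(\chi_j(g_i)))$. By (i) and Lemma \ref{rank}, we get $\rk\Phi(G)\le\rk G$. The component group $\Pi$ of $\mathscr N_k$ is a quotient of $\Phi(G)$, so $\#\Pi=p^{\rk\Pi}\le p^{\rk G}$.\hfill$\Box$

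\vspace{1ex}
\noindent\textbf{Example.} Let $G$ be weakly permawound, so that $G'$ is finite and \'etale. Then $\Phi(G')$ is the group of inertia invariants of $G'(K^{\sep})$, and Theorem \ref{B} determines $\Phi(G)$ however wild the ramification is. For $G'=\Z/p$ we find $\Phi(G)=\nu_1(r-1)$. This group is connected if $r\ge2$ \cite[Proposition 4.1]{Ov}, so in this case the component groups of $G$ and $G'$ are not dual.

\section{Existence of N\'eron lft-models}\label{globalsec}
Let $S$ be an excellent Dedekind scheme over $\F_p$ with function field $K$, where $[K:K^p]=p^r$. Locally on $S$ there is a $p$-basis with $r$ elements, and $[\kappa(s):\kappa(s)^p]=p^{r-1}$ for every closed point $s$ \cite[Section 2]{OS}. Let $\Og'_s$ be the completed strict Henselisation at $s$, and let $K'_s$ be its fraction field. We write $j$ and $\iota_s$ for the inclusions of the generic point and of $s$.

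\begin{theorem}\label{purity}
Let $G$ be a wound group over $K$ with dual $G'$. Let $\mathscr G$ and $\mathscr G'$ be smooth models of finite type of $G$ and $G'$ over a dense open subscheme of $S$. After replacing $S$ by a smaller dense open subscheme, there is an exact sequence
$$0\longrightarrow\mathscr G\longrightarrow j_*G\longrightarrow\bigoplus_s\iota_{s*}\big(\mathscr G_s'^{\,\RP}\big)_\w^\vee\longrightarrow0$$
on the small \'etale site of $S$, where $s$ runs through the closed points.
\end{theorem}
\begin{proof}
We may assume that $S=\Spec R$ has a $p$-basis $t$ and that the models are affine. Write $G^{\RP}=\GG(\Lambda)$ and $G'^{\RP}=\GG(\Lambda^\perp)$, with $(V,\Lambda)$ stable and $V=\bigoplus\Co_K/p^{m_i}$. Put $L:=\bigoplus h(R)/p^{m_i}$ and $L^*:=\bigoplus p^{-m_i}h(R)/h(R)\subseteq V^*$. We claim that, after shrinking $S$,
\begin{itemize}
\item[(a)] the maps $\pr_2\colon\Lambda_L\to L$ and $\pr_2\colon(\Lambda^\perp)_{L^*}\to L^*$ are surjective, and
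\item[(b)] $\mathscr G(B)=G(B\otimes_RK)\cap(L\otimes_{h(R)}h(B))$ for every flat relatively perfect $R$-algebra $B$, and likewise for $\mathscr G'$ and $L^*$.
\end{itemize}
For (a), use (S1) to lift finitely many generators, and clear denominators.

For (b), we put coordinates on $\ul V$. An element $b$ of a $t$-algebra $B$ is uniquely of the form $\sum t^ib_i^{p^m}$ with $i\in\{0,\dots,p^m-1\}^r$. The element $\tau(b):=\sum t^i\tilde b_i^{p^m}$ of $h(B)/p^m$ does not depend on the lifts $\tilde b_i$ and reduces to $b$. So $(a_0,\dots,a_{m-1})\mapsto\sum p^n\tau(a_n)$ is a natural bijection $B^m\to h(B)/p^m$. This identifies $\ul V$ with the relative perfection of an affine space, and $L\otimes h(B)$ with the set of points having coordinates in $B$. For an affine $K$-scheme $X$, the coordinate ring of $X^{\RP}$ is generated by the images of functions on $X$ under iterates of the $\lambda_i$. Since $G^{\RP}\to\ul V$ is a closed immersion, each of finitely many generators of the coordinate ring of $\mathscr G$ is a polynomial over $K$ in such iterates of the coordinates of $\ul V$. Conversely, on $G^{\RP}$ each coordinate of $\ul V$ is a polynomial in iterates of those generators. The $\lambda_i$ preserve $B$, so (b) holds once $R$ contains the coefficients of these polynomials.

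Let $s$ be a closed point, and put $k=\kappa(s)$. After reordering, $t_1,\dots,t_{r-1}$ reduce to a $p$-basis of $k$, so they lie in a coefficient field of $\widehat\Og_{S,s}$. Extending scalars, we are in the situation of Section \ref{localsec}. Choose a large lattice $L'\supseteq L$ such that $L'^*$ is contained in the lattice attached to $\mathscr G'$ by Proposition \ref{compare}, and put
$$H_s:=\GG(\Lambda(L'/L)).$$
By (a), the relation $\Lambda^\perp(L^*/L'^*)$ satisfies (S1). So $\Lambda(L'/L)$ satisfies (S3) by Lemma \ref{latticedual}, and $H_s$ is wound. Corollary \ref{anyrel}, (b) and Proposition \ref{compare} now give
$$H_s\cong\GG(\Lambda^\perp(L^*/L'^*))_\w^\vee\cong\big(\mathscr G_s'^{\,\RP}\big)_\w^\vee.$$

Next, choose a small lattice $L_1\subseteq L$. The relation $\Lambda(L/L_1)$ satisfies (S1) by (a). Lemma \ref{stable}(ii) for this relation and Lemma \ref{contract}(i) for $L_1$ together show that $\delta\Lambda_L(k^{\sep})=L(k^{\sep})$. Hence (\ref{snake}), (b) and Lemma \ref{contract}(ii) give a Galois-equivariant isomorphism
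\begin{equation}\label{index}
G(K'_s)/\mathscr G(\Og'_s)\cong H_s(k^{\sep}).
\end{equation}
The left-hand side is unchanged if we use the strict Henselisation instead of its completion. Indeed, $\mathscr G(\Og'_s)$ is open in $G(K'_s)$, and the points over the Henselisation are dense by smoothness. So (\ref{index}) computes the stalk at $s$ of $j_*G/\mathscr G$. This sheaf has trivial generic stalk, and the theorem follows.
\end{proof}

We now give the \emph{proof of Theorem \ref{C}}. Keep the notation above. By (\ref{index}), for almost all $s$ the fibre $\mathscr G'_s$ is weakly permawound if and only if $\mathscr G(\Og'_s)$ has finite index in $G(K'_s)$. It remains to show that $G$ admits a N\'eron lft-model if and only if this index is finite for almost all $s$. Neither condition changes if we replace $G$ by $G^0$ (see \cite[Proposition 5.2]{Ov} for the first), so we may assume that $G$ is connected. Let $\mathscr N(s)$ be the N\'eron model of $G$ over $\Og_{S,s}$. It is of finite type, and $\mathscr N(s)(\Og'_s)=G(K'_s)$.

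By \cite[Chapter 10.1, Proposition 9]{BLR}, a N\'eron lft-model over $S$ exists if and only if the natural map $\mathscr G\otimes\Og_{S,s}\to\mathscr N(s)$ is an open immersion for almost all $s$. If this map is an open immersion, the index is finite. Conversely, suppose that the index is finite. Then finitely many cosets of the image of $\mathscr G_s$ contain all separable points of the special fibre of $\mathscr N(s)$. This image therefore has dimension $\dim G$. So the map is quasi-finite, separated and birational, and it is an open immersion by Zariski's Main Theorem.\hfill$\Box$

\vspace{1ex}
\noindent\textbf{Remark.} If $G^{\RP}=\nu_1(q)$, the sequence of Theorem \ref{purity} is, over a dense open subscheme, the one deduced from Shiho's purity theorem \cite{Shi} in \cite[Corollary 4.3]{Ov}. If the residue fields of $S$ are perfect, then $(\mathscr G_s'^{\,\RP})_\w$ and its dual are always \'etale, and Theorem \ref{C} gives Conjecture I for all wound groups. If $r\ge2$ and $G\neq0$ is weakly permawound, then almost all $\mathscr G'_s$ are non-zero \'etale $p$-groups over imperfect fields. Their duals have positive dimension, which recovers \cite[Corollary 4.5]{Ov}.

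We end by removing the assumption that the group be unipotent.

\begin{corollary}\label{general}
Let $P$ be a smooth commutative algebraic group over $K$ with $\Hom_K(\Ga,P)=0$. Let $P_a$ be its maximal smooth connected affine subgroup, and let $T$ be the maximal torus of $P_a$. Then $G:=P_a/T$ is wound. The group $P$ admits a N\'eron lft-model over $S$ if and only if almost all fibres of a smooth model of finite type of a dual of $G$ are weakly permawound.
\end{corollary}
\begin{proof}
Extensions of $\Ga$ by a torus split \cite[Expos\'e XVII, Th\'eor\`eme 6.1.1]{SGA}, so $G$ is wound. By Theorem \ref{C}, it suffices to show that $P$ admits a N\'eron lft-model if and only if $G$ does. If $G$ does, then so does $P_a$ by \cite[Chapter 10.1, Proposition 6]{BLR} and \cite[Proposition 5.3]{Ov}, and hence so does $P$ by \cite[Theorem 5.11]{Ov}.

Conversely, if $P$ admits a N\'eron lft-model, so does its subgroup $P_a$ \cite[Chapter 10.1, Proposition 4]{BLR}. The existence of such a model for a group not containing $\Ga$ is unaffected by finite separable extensions of $K$ \cite[Chapter 10.1, Propositions 4 and 9]{BLR}, so we may assume that $T$ is split. Then $P_a\to G$ is surjective on points over every \'etale $K$-algebra. Since $G$ has local N\'eron models, \cite[Lemma 5.7]{Ov} shows that it admits a N\'eron lft-model over $S$.
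\end{proof}

\begin{thebibliography}{99}

\bibitem{An} Anantharaman, S. \textit{Sch\'emas en groupes, espaces homog\`enes et espaces alg\'ebriques sur une base de dimension 1}. Bull. Soc. Math. France, M\'emoire 33, 1973.

\bibitem{AB} Ara, P., Brustenga, M. \textit{Module theory over Leavitt path algebras and $K$-theory}. J. Pure Appl. Algebra 214, 2010.

\bibitem{BB} Bertapelle, A., Bosch, S. \textit{Weil restriction and Grothendieck's duality conjecture}. J. Algebraic Geom. 9, 2000.

\bibitem{BS} Bertapelle, A., Suzuki, T. \textit{The relatively perfect Greenberg transform and cycle class maps}. arXiv:2009.05084.

\bibitem{BK} Bloch, S., Kato, K. \textit{$p$-adic \'etale cohomology}. Publ. Math. IH\'ES 63, 1986.

\bibitem{BLR} Bosch, S., L\"utkebohmert, W., Raynaud, M. \textit{N\'eron models}. Springer-Verlag, 1990.

\bibitem{CGP} Conrad, B., Gabber, O., Prasad, G. \textit{Pseudo-reductive groups}. 2nd ed., Cambridge University Press, 2015.

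\bibitem{DG} Demazure, M., Gabriel, P. \textit{Groupes alg\'ebriques, Tome I}. Masson and North-Holland, 1970.

\bibitem{SGA} Demazure, M., Grothendieck, A. (eds.) \textit{Sch\'emas en groupes II}. Lecture Notes in Math. 152, Springer-Verlag, 1970.

\bibitem{Far} Farber, M. \textit{Hermitian forms on link modules}. Comment. Math. Helv. 66, 1991.

\bibitem{Fon} Fontaine, J.-M. \textit{Repr\'esentations $p$-adiques des corps locaux I}. The Grothendieck Festschrift II, Birkh\"auser, 1990.

\bibitem{Herr} Herr, L. \textit{Une approche nouvelle de la dualit\'e locale de Tate}. Math. Ann. 320, 2001.

\bibitem{IR} Illusie, L., Raynaud, M. \textit{Les suites spectrales associ\'ees au complexe de de Rham-Witt}. Publ. Math. IH\'ES 57, 1983.

\bibitem{KMT} Kambayashi, T., Miyanishi, M., Takeuchi, M. \textit{Unipotent algebraic groups}. Lecture Notes in Math. 414, Springer-Verlag, 1974.

\bibitem{Kato82} Kato, K. \textit{A generalization of local class field theory by using $K$-groups III}. J. Fac. Sci. Univ. Tokyo 29, 1982.

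\bibitem{Kato} Kato, K. \textit{Duality theories for the $p$-primary \'etale cohomology I}. Algebraic and topological theories, Kinokuniya, pp. 127--148, 1986.

\bibitem{Ov} Overkamp, O. \textit{On Bosch-L\"utkebohmert-Raynaud's Conjecture I}. arXiv:2409.13599.

\bibitem{OS} Overkamp, O., Suzuki, T. \textit{Existence of global N\'eron models beyond semi-abelian varieties}. arXiv:2310.14567.

\bibitem{OV} Overkamp, O., Vanni, I. \textit{Unirational algebraic groups and tame ramification}. arXiv:2604.18436.

\bibitem{Ros} Rosengarten, Z. \textit{Permawound unipotent groups}. Transformation Groups, 2024. arXiv:2303.15605.

\bibitem{Rus} Russell, P. \textit{Forms of the affine line and its additive group}. Pacific J. Math. 32, 1970.

\bibitem{Sch} Schoeller, C. \textit{Groupes affines, commutatifs, unipotents sur un corps non parfait}. Bull. Soc. Math. France 100, 1972.

\bibitem{Shi} Shiho, A. \textit{On logarithmic Hodge-Witt cohomology of regular schemes}. J. Math. Sci. Univ. Tokyo 14, 2007.

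\bibitem{Suz} Suzuki, T. \textit{Class field theory, Hasse principles and Picard-Brauer duality for two-dimensional local rings}. arXiv:2210.01396.

\end{thebibliography}
\end{document}
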